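\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\em #1}\par\nopagebreak\medskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Linear Independence of Unit Roots Modulo $p$\\
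for Almost All Newforms of Level $\ell^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the residues $a_p(f) \bmod p$ of a newform $f$ of weight $k \geq 4$ can be independent of the prime $p$. We show that they are not, for almost all newforms of level $\ell^2$ as the prime $\ell$ grows. In particular almost all of these forms have infinitely many non-anomalous primes. For almost all tuples of forms, the residues satisfy no linear relation. The results extend to other levels with a large square factor. The question for a single given form, such as $\Delta$, stays open.
\end{abstract}

\section{Introduction}

We begin in weight two, where the question of this paper has a short answer.

\head{(a) Elliptic curves}

Let $E$ be an elliptic curve over $\QQ$, and let $T^2 - a_p T + p$ be its Frobenius polynomial at a good prime $p$. If $p \nmid a_p$, exactly one root is a $p$-adic unit, and this unit root is congruent to $a_p$ modulo $p$. Fix an integer $c$ and consider the congruence
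\begin{equation}\label{const}
a_p \equiv c \pmod p.
\end{equation}
For $c = 0$ it says that $p$ is not ordinary. For $c = 1$ it says that $p$ is {\em anomalous} in the sense of Mazur \cite{Mazur}. Since $|a_p| \leq 2\sqrt{p}$, the congruence is an equality once $p$ is large. By the distribution of $a_p/\sqrt p$, it therefore fails for a positive proportion of primes.

For a newform of weight $k \geq 4$ the bound is $2p^{(k-1)/2}$, which is much larger than $p$, and this argument gives nothing. Moreover (\ref{const}) does hold for all $p$, with $c = 1$, for the eigenvalues $1 + p^{k-1}$ of an Eisenstein series. The problem is to show that cusp forms do not behave in this way.

\head{(b) Newforms of higher weight}

We fix an even integer $k \geq 4$. For a level $N$, let $\NN(N)$ be the set of normalized newforms of weight $k$ and trivial character whose level divides $N$. Put
\[ I = [{\rm SL}_2(\ZZ) : \Gamma_0(N)], \qquad
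X = \frac{(k-1)I}{12}, \qquad
L = \prod_{\ell \geq 5 \text{ prime},\ \ell^2 \mid N} \ell. \]
Thus $X$ is the main term of $\dim S_k(\Gamma_0(N))$. We always assume $L > 1$.

\medskip
\noindent{\em Definition.}
Let $\BB$ be the quotient of $\prod_p \FF_p$ in which two sequences are identified if they agree on a set of primes of natural density one. It is a $\QQ$-algebra. For a number field $K$, the ring $\BB \otimes K$ is the analogous quotient of $\prod_p \OO_K/p\OO_K$. The {\em unit root sequence} of a newform $f$ is
\[ u_f = (a_p(f) \bmod p)_p \in \BB \otimes \Qb. \]

So $u_f \notin \Qb$ means that, for every algebraic number $c$, the congruence (\ref{const}) fails on a set of primes of positive upper density. Here and below a congruence modulo $p$ is taken in a ring of integers, and it fails if it fails at some prime above $p$.

Our main result (Theorem \ref{main}) is that, for large $N$, every $\Qb$-subspace $U \subset \BB \otimes \Qb$ of dimension $d \geq 1$ satisfies
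\[ \#\{ f \in \NN(N) : u_f \in U \}
\leq \frac{4\,(2 + \log(d+1))}{\log L}\, X. \]
Take $N = \ell^2$ and let the prime $\ell$ tend to infinity. Then $u_f \notin \Qb$ for all but a proportion $O(1/\log \ell)$ of the newforms. For fixed $t$, the elements $1, u_{f_1}, \dots, u_{f_t}$ are linearly independent over $\Qb$ for almost all $t$-tuples (Corollary \ref{almostall}). We also find at least $\sqrt{\ell}/10$ non-CM forms in $\NN(\ell^2)$ that are simultaneously ordinary at infinitely many primes (Corollary \ref{simult2}). This answers the question of (a) for almost all members of these families, but not for every newform; see \S 5(c).

The proof estimates one determinant, formed from the primitives $\sum a_\nu q^\nu/\nu$ of many cusp forms at once. Two kinds of primes matter.
\renewcommand{\labelenumi}{{\rm (\Roman{enumi})}}
\begin{enumerate}
\item
At a prime $\ell \mid L$, Frobenius is invertible on the cohomology of the ordinary locus. As a result, all our primitives are polynomials of degree at most $k-2$ in $E_2$, the coordinate of the unit root line, with overconvergent coefficients. This makes the determinant divisible by a high power of $\ell$ (Proposition \ref{gain}).
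\item
At a large prime $p$, the denominator of the determinant is controlled by the rank modulo $p$ of a matrix of coefficients $a_{pm}$ (Lemma \ref{loss}). Linear relations among the $u_f$ lower this rank.
\end{enumerate}
After normalization, (I) contributes a multiple of $\log L$, whereas a space $U$ containing many $u_f$ reduces the contribution of (II) to about $\log d$.

We now describe earlier work. The ring $\BB$ is a quotient of $\prod_p \FF_p / \bigoplus_p \FF_p$, so our independence statements also hold in that ring. There Luca and Zudilin \cite{LZ} proved the transcendence of $(a_p \bmod p)_p$ for non-CM elliptic curves. Matsusaka and Seki \cite{MS} treated all elliptic curves over $\QQ$, and Tsuruta \cite{Ts} treated certain abelian varieties as well. In all these cases the traces are $O(\sqrt p)$. For non-CM forms of weight $k \geq 4$, we know of no earlier result on (\ref{const}) with $c \neq 0$, apart from the trivial remark that a form and a non-trivial twist of it cannot both have a non-zero constant $u_f$.

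The closest work is that of Wang, Yi and Zhang \cite{WYZ}. Starting from an observation in \cite{CDT}, \S 15.5, they settled the case $c = 0$ for $\Delta$. The following ideas are theirs: to use a determinant of Fourier coefficients of primitives, to prove it non-zero by Shidlovsky's lemma, and to obtain divisibility from a $2$-adic expansion of bounded degree in a quasimodular variable. We obtain such expansions at every $\ell \mid L$ from the theories of Katz \cite{Katz} and Coleman \cite{Col}. The new point is that the resulting gain exceeds, by the unbounded factor $\log L$, the size of the denominators left after cancelling poles between different newforms. Estimating a determinant through its ranks modulo many primes is also the method of Matsusaka \cite{Mat} and Bachmann \cite{Bach} for finite zeta values.

\section{Preliminary}

This section fixes the notation and states the results that we quote.

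\head{(a) Over $\CC$}

Let $q = e^{2\pi i \tau}$ and $\theta = q\, d/dq$. The Eisenstein series $E_w$ have constant term $1$. If $G$ is modular of weight $w$, then $\vartheta G = \theta G - \frac{w}{12} E_2 G$ is modular of weight $w + 2$. Since $\theta E_2 = (E_2^2 - E_4)/12$, we have
\begin{equation}\label{serre}
\theta(G E_2^\alpha) = \frac{w + \alpha}{12}\, G E_2^{\alpha+1}
+ (\vartheta G) E_2^\alpha - \frac{\alpha}{12}\, E_4 G E_2^{\alpha-1}.
\end{equation}

Let $S^\flat$ be the space of forms $\varphi \in S_k(\Gamma_0(N))$ with rational coefficients such that $a_\nu(\varphi) = 0$ whenever $(\nu, L) > 1$. For $f \in \NN(N)$ put
\[ f^\flat = \sum_{(\nu, L) = 1} a_\nu(f) q^\nu. \]

\begin{Lemma}\label{flat}
The series $f^\flat$, $f \in \NN(N)$, are linearly independent elements of $S^\flat \otimes \Qb$.
\end{Lemma}

\pf
Let $\ell \mid L$. If $\ell$ has exponent $0$, $1$ or at least $2$ in the level of $f$, the Euler factor of $f$ at $\ell$ has degree $2$, $1$ or $0$, respectively. Removing it multiplies the level by $\ell^2$, $\ell$ or $1$. Hence $f^\flat$ is a cusp form on $\Gamma_0(N)$. These forms are non-zero eigenvectors of the $T_p$, $p \nmid N$, with distinct systems of eigenvalues.
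\qed

Let $\KK$ be the function field of $X_0(N)$ over $\CC$. The functions $j(N\tau)^b$, $0 \leq b < I$, form a basis of $\KK$ over $\CC(j)$. At each cusp, the order of the pole of $j(N\tau)$ is at most $N$ times the order of the zero of $\Delta(\tau)$. Therefore
\[ h_b = \Delta(\tau)^{NI} j(N\tau)^b \qquad (0 \leq b < I) \]
is a holomorphic form of weight $12NI$ on $\Gamma_0(N)$. It has integer coefficients.

We use Shidlovsky's lemma in the following form (\cite{Shid}, Chapter 3; \cite{CDT}, Theorem 3.2.8).

\begin{Thm}\label{shid}
Let $y_1, \dots, y_\mu$ be germs of meromorphic functions at $z = 0$, linearly independent over $\CC(z)$, whose $\CC(z)$-span is stable under $d/dz$. There is a constant $c_0$ such that
\[ \ord_{z=0} (P_1 y_1 + \dots + P_\mu y_\mu) \leq \mu n + c_0 \]
for all $n$ and all polynomials $P_i$ of degree less than $n$, not all zero.
\end{Thm}

\head{(b) Over the $\ell$-adic numbers}

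Let $\ell \mid L$ be a prime and write $N = \ell^e N_0$ with $\ell \nmid N_0$. Let $\OO$ be the ring of integers of a sufficiently large finite extension of $\QQ_\ell$, with $\ord_\ell \ell = 1$. The form $A = E_{\ell-1}$ lifts the Hasse invariant, and its $q$-expansion is a unit of $\ZZ_\ell[[q]]$.

For rational $0 < v < 1$, let $\WW(v)$ be the open subspace $\ord_\ell A < v$ of the rigid modular curve of level $\Gamma_0(N_0)$. Let $M_w(v)$ be the space of sections of $\omega^w$ on $\WW(v)$, and put $M_w^\dagger = \bigcup_{v > 0} M_w(v)$. As usual, one defines these spaces by passing to the curve of full level $3N_0$ and taking invariants under a finite group. Averaging over that group introduces only a bounded denominator, which (ii) below allows. We identify forms with their $q$-expansions, and put
\[ v_0 = \frac{\ell^{2-e}}{\ell+1}. \]
We need three standard facts.
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}
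\begin{enumerate}
\item
The canonical subgroup of order $\ell^e$ exists on $\WW(v_0)$. Hence every classical form of weight $w$ on $\Gamma_0(N)$ with rational coefficients belongs to $M_w(v_0)$. The operators $U_\ell : \sum a_\nu q^\nu \mapsto \sum a_{\ell\nu} q^\nu$ and $V_\ell : G(q) \mapsto G(q^\ell)$ act on $M_w^\dagger$ (\cite{Katz}, Chapter 3; \cite{Buz}, \S 3).
\item
Let $w \geq 2$ and $G \in M_w(v_0)$. Let $\varpi \in \OO$ satisfy $0 < \ord_\ell \varpi < v_0$. Then for some integer $c \geq 0$,
\[ \ell^c G = \sum_{u \geq 0} \varpi^u B_u A^{-u}, \qquad
B_u \in M_{w + u(\ell-1)}(\Gamma_0(N_0), \OO) \]
(\cite{Katz}, Proposition 2.6.2).
\item
The operator $\theta^{k-1}$ maps $M_{2-k}(v)$ to $M_k(v)$. A form $\varphi$ lies in the image if and only if the associated differential $\omega_\varphi$, with values in $\Sym^{k-2} H^1_{dR}$, is exact on $\WW(v)$ for the Gauss-Manin connection. The quotient $M_k^\dagger / \theta^{k-1} M_{2-k}^\dagger$ has finite dimension (\cite{Col}, \S\S 4, 5).
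\end{enumerate}

The next statement is a well known consequence of Coleman's theory. We give the argument because the value of the radius is essential for us.

\begin{Prop}\label{primitive}
For $\varphi \in S^\flat$ there is $G \in M_{2-k}(v_0)$ with
\[ \theta^{k-2} G = \sum_{\nu \geq 1} \frac{a_\nu(\varphi)}{\nu}\, q^\nu. \]
\end{Prop}

\pf
Both $U_\ell$ and $V_\ell$ commute with $\theta^{k-1}$ up to a power of $\ell$, so they act on the finite dimensional quotient in (iii). As $U_\ell V_\ell = 1$, the operator $U_\ell$ is invertible there. Since $U_\ell \varphi = 0$, the class of $\varphi$ is zero. Thus $\omega_\varphi$ has a primitive on $\WW(v)$ for some $0 < v < v_0$.

We extend this primitive, working on the curve of full level $3N_0$. The Hasse invariant has simple zeros, so $\WW(v_0)$ meets each supersingular residue disc in an open annulus. On such a disc the connection has a basis of horizontal sections (\cite{KatzDwork}, \S 3). By (i), $\omega_\varphi$ is given in this basis by a vector of analytic differentials on the annulus. They are exact on the sub-annulus contained in $\WW(v)$, so their residues vanish. Hence they have primitives on the whole annulus. After adjusting constants, these glue with the given primitive to a primitive on $\WW(v_0)$.

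By (iii) and averaging, $\varphi = \theta^{k-1} G$ with $G \in M_{2-k}(v_0)$. Since $k > 2$, the series $\theta^{k-2} G$ has no constant term, and the formula follows.
\qed

\section{Existence of a non-zero determinant}

In this section and the next, $F \subset S^\flat$ is a $\QQ$-subspace of dimension $r \geq 1$. Choose a basis $\varphi_1, \dots, \varphi_r$ with integer coefficients, and put
\[ g_i = \sum_{\nu \geq 1} \frac{a_\nu(\varphi_i)}{\nu}\, q^\nu. \]

\begin{Lemma}\label{indep}
The functions $g_1, \dots, g_r$ are linearly independent over $\KK$.
\end{Lemma}

\pf
Let $\gamma \in \Gamma_0(N)$ have lower row $(c, d)$ with $c \neq 0$, and let $\xi = -d/c$. Up to a constant factor, $g_i(\tau)$ is the integral of $\varphi_i$ from $\infty$ to $\tau$. A change of variable gives
\[ g_i(\gamma\tau) = 2\pi \sqrt{-1}\; c^{k-2}
\int_\xi^\tau \varphi_i(\zeta) (\zeta - \xi)^{k-2}\, d\zeta. \]
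Suppose $\sum b_i g_i = 0$ with $b_i \in \KK$. Fix a point $\tau$ at which all $b_i$ are finite, and consider the cusp form $\varphi = \sum b_i(\tau) \varphi_i$. Evaluating the relation at $\gamma\tau$, we obtain
\begin{equation}\label{period}
\int_\xi^{\infty} \varphi(\zeta)(\zeta - \xi)^{k-2}\, d\zeta
= \int_\tau^{\infty} \varphi(\zeta)(\zeta - \xi)^{k-2}\, d\zeta,
\end{equation}
where both paths are vertical. The right side is a polynomial in $\xi$. The left side is a non-zero constant times
\[ \sum_{\nu \geq 1} \frac{a_\nu(\varphi)}{\nu^{k-1}}\, e^{2\pi \sqrt{-1}\, \nu \xi}. \]
This series converges absolutely by Deligne's bound, since $k \geq 4$.

The numbers $\xi$ that occur include all reduced fractions whose denominator is divisible by $N$, and these are dense in $\RR$. So (\ref{period}) holds on $\RR$. A bounded polynomial is constant, and therefore all $a_\nu(\varphi)$ vanish. Thus $b_i(\tau) = 0$ for all $i$ and all admissible $\tau$.
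\qed

For $n \geq 1$ consider the $D = Irn$ series
\begin{equation}\label{columns}
E_4^{3a} \Delta^{n-a}\, h_b\, g_i \in \QQ[[q]]
\qquad (0 \leq a < n,\ \ 0 \leq b < I,\ \ 1 \leq i \leq r).
\end{equation}

\begin{Thm}\label{nonzero}
There is a constant $c_1$, independent of $n$, such that the $D$ series (\ref{columns}) remain linearly independent after truncation at the exponent $I(r+k-1)n + c_1$.
\end{Thm}

\pf
Put $z = 1/j = q + O(q^2)$. Then $\theta z$ is a meromorphic form of weight $2$, and $d/dz = (\theta z)^{-1}\theta$. Let $\mathcal{Q}$ be the space of sums $\sum_{\alpha=0}^{k-2} G_\alpha E_2^\alpha$, where $G_\alpha$ is a meromorphic form of weight $k-2-2\alpha$ on $\Gamma_0(N)$. It has dimension at most $k-1$ over $\KK$. For $G = G_\alpha$, the first coefficient in (\ref{serre}) is $(k-2-\alpha)/12$, which vanishes when $\alpha = k-2$. Hence $\mathcal{Q}$ is stable under $d/dz$. It also contains $dg_i/dz = \varphi_i/\theta z$.

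It follows that $\mathcal{Q} + \sum_i \KK g_i$ is stable under $d/dz$. Its dimension over $\CC(z)$ is at most $I(r+k-1)$. By Lemma \ref{indep}, the functions $j(N\tau)^b g_i$ are part of a basis. A non-trivial linear combination of the series (\ref{columns}) has the form
\[ \Delta^{n+NI} j^{\,n-1} \sum_{b, i} P_{b,i}(z)\, j(N\tau)^b g_i,
\qquad \deg P_{b,i} < n, \]
with the $P_{b,i}$ not all zero. The factor in front has order $NI+1$ at $q = 0$. Now apply Theorem \ref{shid}.
\qed

For large real $x$, let $n$ be the largest integer with $I(r+k-1)n + c_1 \leq x$. By the theorem, we may choose $D$ exponents $\nu \leq x$ so that the coefficients of $q^\nu$ in the series (\ref{columns}) form a square matrix with determinant
\[ \DD \in \QQ^\times. \]
With $\ve = (k-1)/r$ we have
\begin{equation}\label{xD}
x = (1+\ve) D + O(1).
\end{equation}
Here and in \S 4, the symbols $O$ and $o$ refer to $x \to \infty$ and may depend on $k$, $N$ and the $\varphi_i$. The constants $C_0, C_1, C$ are absolute.

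\section{Local estimates and the product formula}

We bound $\DD$ at every place of $\QQ$. In (a) and (b) we assume $\ve \leq 1$.

\head{(a) The primes dividing $L$}

Keep the notation of \S 2(b). Let $I_0$ be the index of $\Gamma_0(N_0)$, so that $I/I_0 = \ell^{e-1}(\ell+1)$. Put
\[ v = (\ell-1) I_0/I < v_0, \]
and choose $\varpi \in \OO$ with $\ord_\ell \varpi = v$. Let $R_w \subset \OO[[q]]$ be the module of all sums
\[ \sum_{\alpha=0}^{k-2} G_\alpha E_2^\alpha, \qquad
G_\alpha \in M_{w-2\alpha}(\Gamma_0(N_0), \OO). \]
By the valence formula, for $w \geq 0$,
\begin{equation}\label{rankR}
\operatorname{rank} R_w \leq (k-1)(1 + I_0 w/12).
\end{equation}

\begin{Lemma}\label{congruence}
There are non-negative integers $c, u_0, w_0$ with the following property. Let $s \geq 1$ be an integer and $u_s = \lceil s/v \rceil$. Then for all $b$ and $i$,
\[ \ell^c h_b g_i \in A^{-u_0-u_s} R_{w_0 + u_s(\ell-1)} + \ell^s \OO[[q]]. \]
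\end{Lemma}

\pf
By Proposition \ref{primitive}, $g_i = \theta^{k-2} G_i$ with $G_i \in M_{2-k}(v_0)$. The forms $A^k G_i$ and $h_b$ have weight at least $2$ and are defined on $\WW(v_0)$. By (ii), for a suitable $c'$ we can write
\[ \ell^{c'} G_i = \sum_{u \geq 0} \varpi^u B_u A^{-u-k}, \qquad
\ell^{c'} h_b = \sum_{u \geq 0} \varpi^u B'_u A^{-u}. \]
Here $B_u$ and $B'_u$ are forms on $\Gamma_0(N_0)$ over $\OO$, of weights $2-k+(u+k)(\ell-1)$ and $12NI + u(\ell-1)$.

Since $12$ is a unit of $\OO$, formula (\ref{serre}) and induction on $t$ show that
\[ A^{u+k+t}\, \theta^t (B_u A^{-u-k}) \]
is a polynomial of degree at most $t$ in $E_2$, whose coefficients are modular forms over $\OO$. It is homogeneous of weight $2-k+2t+(u+k+t)(\ell-1)$. Take $t = k-2$ and multiply the two expansions. We get
\[ \ell^{2c'} h_b g_i = \sum_{u \geq 0} \varpi^u H_u A^{-u_0-u},
\qquad H_u \in R_{w_0 + u(\ell-1)}, \]
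with $u_0 = 2k-2$ and $w_0 = 12NI + k-2 + u_0(\ell-1)$. The terms with $u \geq u_s$ are divisible by $\ell^s$. The others can be put over the denominator $A^{u_0+u_s}$.
\qed

\begin{Prop}\label{gain}
For every prime $\ell \mid L$,
\[ \ord_\ell \DD \geq \frac{(1-\ve)^2 D^2}{2X} - O(x). \]
\end{Prop}

\pf
The form $E_4^{3a}\Delta^{n-a}$ has weight $12n$ and integer coefficients. By Lemma \ref{congruence}, all the series (\ref{columns}), multiplied by $\ell^c$, are congruent modulo $\ell^s$ to elements of the single module
\[ A^{-u_0-u_s} R_{12n + w_0 + u_s(\ell-1)}. \]
We have $u_s(\ell-1) \leq sI/I_0 + \ell$ and $(k-1)I_0 n \leq \ve D$. So by (\ref{rankR}) this module has rank at most $\ve D + Xs + c_2$, with $c_2$ independent of $n$ and $s$.

Thus $\ell^c$ times our matrix is integral, and is congruent modulo $\ell^s$ to a matrix of at most this rank. Consequently at least $(1-\ve)D - Xs - c_2$ of its elementary divisors are divisible by $\ell^s$. Summing over $s$ gives
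\[ cD + \ord_\ell \DD \geq \sum_{s \geq 1} \max\{0,\ (1-\ve)D - Xs - c_2\}
= \frac{(1-\ve)^2 D^2}{2X} - O(x). \]
\qed

\head{(b) The other places}

\noindent{\em Definition.}
For a prime $p$ and $y \geq 1$, let $\rho_p(y)$ be the rank over $\FF_p$ of the matrix
\[ \big( a_{pm}(\varphi_i) \big)_{1 \leq i \leq r,\ 1 \leq m \leq y}. \]
Put
\[ \Lambda(x) = \frac{1}{x} \sum_{p \leq x} \rho_p(x/p) \log p. \]

\begin{Lemma}\label{loss}
We have
\renewcommand{\labelenumi}{{\rm (\arabic{enumi})}}
\begin{enumerate}
\item $\sum_{p \nmid L} \ord_p(\DD) \log p \geq - I n x\, \Lambda(x) - o(x^2)$;
\item $\log |\DD| \leq C_1 D n \log(Ir) + o(x^2)$.
\end{enumerate}
\end{Lemma}

\pf
(1) Only the $g_i$ have denominators, and only their terms of exponent at most $x$ enter the matrix. So the $p$-part of the denominator of any entry is at most $x$. The primes $p \leq \sqrt x$ therefore contribute at least $-D\sqrt{x} \log x = o(x^2)$. The contribution of the primes $p > x$ is non-negative.

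Let $\sqrt x < p \leq x$. Modulo $p$-integral terms, the truncation of $g_i$ equals
\[ \frac{1}{p} \sum_{m \leq x/p} \frac{a_{pm}(\varphi_i)}{m}\, q^{pm}, \]
and here $p \nmid m$. After changing the $g_i$ by a matrix in ${\rm GL}_r(\ZZ_p)$, all but $\rho_p(x/p)$ of the truncations are $p$-integral, and the others lie in $p^{-1}\ZZ_p[q]$. This change does not affect $\ord_p \DD$. Each $g_i$ occurs in $In$ columns, so $\ord_p \DD \geq - In\, \rho_p(x/p)$.

(2) Put $M = Ir$. The Fourier expansions show that $|E_4|^3$ and $|\Delta|$ are at most $(C_0 M)^{12}$ on the line $\operatorname{Im} \tau = 1/M$. The finitely many functions $h_b g_i$ are bounded on this line. By Cauchy's formula, each entry of the matrix is
\[ O\big( e^{2\pi x/M} (C_0 M)^{12n} \big). \]
By (\ref{xD}), $x/M \leq 2n + O(1)$. Since $\log D! = o(x^2)$ and $M \geq 2$, expanding the determinant gives the claim.
\qed

\head{(c) The rank inequality}

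\begin{Thm}\label{rank}
For every subspace $F \subset S^\flat$ of dimension $r \geq 1$,
\[ \liminf_{x \to \infty} \Lambda(x) \geq \frac{r \log L}{2X} - \frac{C \log(kN)}{I}. \]
\end{Thm}

\pf
If $r < k-1$, the first term on the right is less than $6 (\log L)/I$, and there is nothing to prove. So assume $\ve \leq 1$. Since $\DD$ is a non-zero rational number, $\log|\DD| = \sum_p \ord_p(\DD) \log p$. Proposition \ref{gain} and Lemma \ref{loss} give
\[ I n x\, \Lambda(x) \geq \frac{(1-\ve)^2 D^2}{2X} \log L - C_1 D n \log(Ir) - o(x^2). \]
Divide by $Inx$, and use $D = Irn$ and (\ref{xD}). We obtain
\[ \liminf_{x \to \infty} \Lambda(x) \geq
\frac{(1-\ve)^2}{1+\ve} \cdot \frac{r \log L}{2X} - \frac{C_1 \log(Ir)}{I}. \]
Now $(1-\ve)^2/(1+\ve) \geq 1 - 3\ve$ and $3\ve r/(2X) = 18/I$. Finally $L \leq N$, $I \leq N^2$ and $r \leq kI$, so both error terms have the stated form.
\qed

\noindent{\em Remark.}
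The trivial bound $\rho_p(y) \leq \min(r, y)$ gives $\limsup \Lambda(x) \leq 1 + \log r$. For $N = \ell^2$ and $F = S^\flat$, this is asymptotic to $2\log\ell$, and the lower bound of the theorem is asymptotic to $\frac12 \log\ell$. In this case the theorem is therefore sharp up to a factor $4$.

\section{Distribution of the unit root sequences}

From now on we suppose that $N$ is so large, in terms of $k$, that
\begin{equation}\label{large}
C \log(kN) \leq I.
\end{equation}

\head{(a) Linear relations}

\begin{Thm}\label{main}
Let $U \subset \BB \otimes \Qb$ be a $\Qb$-subspace of dimension at most $d$, where $d \geq 1$. Then
\[ \#\{ f \in \NN(N) : u_f \in U \} \leq \frac{4\,(2 + \log(d+1))}{\log L}\, X. \]
\end{Thm}

\pf
Let $\Sigma$ be the set on the left and $\sigma$ its cardinality. We may assume $\sigma \geq 1$. Put
\[ J = \lfloor \sigma/2d \rfloor, \qquad r = \lceil \sigma/2 \rceil. \]
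Forms in $S^\flat$ have bounded denominators. So for each $m \geq 1$ there is a $\QQ$-linear map
\[ \beta_m : S^\flat \to \BB, \qquad \varphi \mapsto (a_{pm}(\varphi) \bmod p)_p. \]
We extend it $\Qb$-linearly. For $p \nmid mL$ we have $a_{pm}(f^\flat) = a_p(f) a_m(f^\flat)$, and hence
\[ \beta_m(f^\flat) = a_m(f^\flat)\, u_f. \]
Thus $(\beta_1, \dots, \beta_J)$ maps the span of the $f^\flat$, $f \in \Sigma$, into $U^J$. By Lemma \ref{flat} this span has dimension $\sigma$. So the common kernel of $\beta_1, \dots, \beta_J$ on $S^\flat \otimes \Qb$ has dimension at least $\sigma - dJ \geq \sigma/2$. Kernels commute with extension of scalars. We may therefore choose a $\QQ$-subspace $F \subset S^\flat$ of dimension $r$ on which $\beta_1, \dots, \beta_J$ vanish.

We apply Theorem \ref{rank} to $F$. For $p$ in a set of density one, the first $J$ columns of the matrix $(a_{pm}(\varphi_i))$ vanish modulo $p$. For these primes,
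\[ \rho_p(y) \leq \#\{ m : J < m \leq J + r,\ m \leq y \}. \]
The remaining primes contribute $o(1)$ to $\Lambda(x)$, because $\rho_p \leq r$. By the prime number theorem,
\[ \Lambda(x) \leq \sum_{m=J+1}^{J+r} \frac{1}{x} \sum_{p \leq x/m} \log p + o(1)
= \sum_{m=J+1}^{J+r} \frac{1}{m} + o(1). \]
Since $r - 1 \leq \sigma/2$ and $J + 1 > \sigma/2d$, the last sum is at most
\[ 1 + \log\Big( 1 + \frac{r-1}{J+1} \Big) \leq 1 + \log(d+1). \]
Theorem \ref{rank} and (\ref{large}) now give
\[ \frac{\sigma \log L}{4X} \leq \frac{r \log L}{2X} \leq 2 + \log(d+1). \]
\qed

\begin{Cor}\label{almostall}
Let $U$ be as in the theorem and let $t \geq 1$. Among the tuples $(f_1, \dots, f_t) \in \NN(N)^t$, the proportion for which $u_{f_1}, \dots, u_{f_t}$ are linearly dependent modulo $U$ is
\[ O_k\Big( \frac{t \log(d+t)\, (\log\log N)^2}{\log L} \Big). \]
For $N = \ell^2$ the factor $(\log\log N)^2$ can be omitted. In particular, all but a proportion $O_k(1/\log\ell)$ of the newforms $f$ of weight $k$ and level $\ell^2$ have the following property: for every algebraic number $c$, the primes $p$ with $a_p(f) \not\equiv c \pmod p$ have positive upper density.
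\end{Cor}

\pf
In a dependent tuple, some $u_{f_i}$ lies in the span of $U$ and $u_{f_1}, \dots, u_{f_{i-1}}$. This span has dimension at most $d + t - 1$. By Theorem \ref{main}, the proportion is at most
\[ t \cdot \frac{4\,(2 + \log(d+t))}{\log L} \cdot \frac{X}{\#\NN(N)}. \]
For large $N$, the number of newforms of level $N$ is $\gg_k N \prod_{p \mid N}(1 - 1/p)$ (\cite{Martin}, Theorem 6). Since $I = N \prod_{p \mid N} (1 + 1/p)$, Mertens' theorem gives $X/\#\NN(N) \ll_k (\log\log N)^2$.

For $N = \ell^2$, the decomposition into old and new forms and the dimension formula give
\begin{equation}\label{count}
\#\NN(\ell^2) = \dim S_k(\Gamma_0(\ell^2)) - \dim S_k(\Gamma_0(\ell)) = X + O_k(\ell).
\end{equation}
Only $O_k(\ell)$ of these forms have level less than $\ell^2$. The last assertion is the case $U = \Qb$, $t = 1$.
\qed

\noindent{\em Remark.}
Because the dependence on $d$ is logarithmic, $U$ may grow with the level. For example, let $U$ be spanned by all periodic $\Qb$-valued functions of $p$ with period at most $Q$, together with their products with the Legendre symbol modulo $\ell$. Then $d \leq 2Q^2$. If $Q = \ell^{o(1)}$, almost all newforms of level $\ell^2$ still have $u_f \notin U$.

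\head{(b) Simultaneously ordinary primes}

A newform $f$ is {\em ordinary} at a prime $\pp \mid p$ of $\Qb$ if $a_p(f) \notin \pp$.

\begin{Thm}\label{simult}
Let $\Sigma \subset \NN(N)$ be a Galois stable set of $\sigma \geq 1$ newforms. There is a subset $\Sigma_0 \subset \Sigma$ with
\[ \#\Sigma_0 \geq \exp(-2)\, L^{\sigma/2X} - 1 \]
and with the following property. For all $p$ in a set of positive upper density, the members of $\Sigma_0$ are ordinary at a common prime above $p$.
\end{Thm}

\pf
The span of the $f^\flat$, $f \in \Sigma$, is $F \otimes \Qb$ for a subspace $F \subset S^\flat$ of dimension $\sigma$. For each $p$ choose $\pp \mid p$, and let $\Sigma_p$ be the set of members of $\Sigma$ that are ordinary at $\pp$. Among the subsets that occur as $\Sigma_p$ with positive upper density, let $\Sigma_0$ be one of maximal cardinality $B$. There are only finitely many subsets, so $\#\Sigma_p \leq B$ for $p$ in a set of density one.

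For large $p$, the matrix relating the bases $(\varphi_i)$ and $(f^\flat)$ is invertible modulo $\pp$. If moreover $y < p$, then
\[ \big( a_{pm}(f^\flat) \big)_{f,\, m \leq y} = \big( a_p(f) a_m(f^\flat) \big)_{f,\, m \leq y}, \]
and this matrix has at most $\#\Sigma_p$ non-zero rows modulo $\pp$. Hence $\rho_p(y) \leq \min(\#\Sigma_p, y)$. The primes $p \leq \sqrt x$ contribute $o(1)$ to $\Lambda(x)$. As in the proof of Theorem \ref{main}, we get
\[ \frac{\sigma \log L}{2X} - 1 \leq \liminf_{x \to \infty} \Lambda(x)
\leq \sum_{m=1}^{B} \frac{1}{m} \leq 1 + \log(B+1). \]
\qed

\begin{Cor}\label{simult2}
For every large prime $\ell$, there is a set of at least $\sqrt{\ell}/10$ non-CM newforms in $\NN(\ell^2)$ that are ordinary at a common prime above $p$, for all $p$ in a set of positive upper density.
\end{Cor}

\pf
A CM form in $\NN(\ell^2)$ comes from a Hecke character of $\QQ(\sqrt{-\ell})$ whose conductor divides $(\sqrt{-\ell})$. The weight and the trivial nebentypus determine this character up to a character of the class group. So there are $O(\ell)$ such forms. Let $\Sigma$ consist of the others. By (\ref{count}), $\sigma/2X = \frac12 + O_k(1/\ell)$. Since $\exp(-2) > 1/10$, the theorem applies.
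\qed

\head{(c) The remaining cases}

The bound of Theorem \ref{main} is always larger than $X/\log L$, so it allows any single form to be an exception. In particular we do not prove that $\tau(p) \not\equiv 1 \pmod p$ for infinitely many $p$, where $\tau(p)$ is Ramanujan's function. The theorem does apply to an individual newform with a large coefficient field. Indeed, if $u_f \in \Qb$, the same holds for all conjugates of $f$. Hence $u_f \notin \Qb$ for every $f \in \NN(N)$ whose coefficient field has degree greater than $11X/\log L$.

Squarefree levels are not covered, because Proposition \ref{primitive} requires $U_\ell \varphi = 0$. Finally, we exclude only linear relations. We do not obtain transcendence statements like those known for elliptic curves.

\end{document}
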